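\documentclass[10pt,a4paper,leqno]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\heat}{\tfrac{\mathrm d}{\mathrm dt}-\Delta}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Uniqueness past the singularities of the shadow for mean curvature flow of complete graphical hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
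A complete graph over a bounded domain $\Omega_0\subset\R^n$ stays smooth under mean curvature flow, while the boundary of its domain runs through singularities. S\'aez and Schn\"urer asked whether this flow is unique, and how its fattening is related to that of $\partial\Omega_0$. We prove that the flow of a graph of bounded curvature is unique, and Lipschitz stable, for as long as the singularities of $\partial\Omega_0$ are cylindrical. This yields uniqueness for all time over every smooth planar domain, over every smooth mean convex domain, and over a dense set of domains in $\R^3$. Over an arbitrary bounded open set we prove uniqueness if the initial function satisfies $|Du_0|\le C\,u_0^2$. Without any hypothesis uniqueness fails, even for smooth data over a ball. Neither of the two kinds of fattening implies the other.
\end{abstract}

\section{Introduction}

Hypersurfaces $M_t\subset\R^{n+1}$ form a mean curvature flow if their velocity is their mean curvature vector. For $M_t=\graph u(\cdot,t)$ this amounts to
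\begin{equation}\label{eq gmcf}
\dot u=\left(\delta^{ij}-\frac{u^i\,u^j}{1+|Du|^2}\right)u_{ij}\;.
\end{equation}
Ecker and Huisken \cite{EH} solved this equation for entire graphs. S\'aez and Schn\"urer \cite{SS} solved it for complete graphs, where $u(\cdot,t)$ lives on a moving open set $\Omega_t$, the shadow, and tends to infinity at its boundary. The graphs never become singular. The boundaries $\partial\Omega_t$ form a weak mean curvature flow in one dimension less \cite{SS,Mau1}, and they do become singular. Maurer \cite{Mau2} showed that a graph of bounded initial curvature is smoothly asymptotic to $\partial\Omega_t\times\R$ until the first singularity, and that noncollapsed graphs are so at all regular times.

If the graph is to serve as a smooth resolution of the singularities of its shadow, it should be determined by its initial value. This is the fourth of the open problems listed in \cite{SS}. The fifth asks whether the level-set flow of the graph fattens, and whether this is related to fattening of $\partial\Omega_0$. Uniqueness is known among solutions with bounded curvature \cite{CY} or with suitably controlled unbounded curvature \cite{LM}, and for convex hypersurfaces \cite{ADS}. Daskalopoulos and S\'aez \cite{DS} proved it for complete graphs while $\partial\Omega_t$ is smooth, under a lower bound on the second fundamental form of the solutions. To our knowledge, no result carries uniqueness through a neckpinch of the shadow, or through the closing of a hole in a planar shadow. At such a time the curvature is unbounded, and a part of the graph leaves for infinite height or arrives from there. One has to show that these parts carry no information.

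Our main result, Theorem \ref{thm main}, shows this. If the initial graph has bounded curvature, then the solution is unique as long as the singularities of $\partial\Omega_0$ are spherical or cylindrical. Below any fixed height it depends Lipschitz continuously on the initial graph. Nothing is assumed about the competing solution, the number of singularities, or the rate at which the graph approaches its enveloping cylinder. The hypothesis holds for all time if $n=2$, if $\Omega_0$ is mean convex, and for a dense set of domains in $\R^3$.

The proof linearizes the flow. The potential $|A|^2$ of the linearized equation is unbounded, but where it is large the mean curvature $H$ controls the geometry. There, $|H|-c$ is a strict supersolution, with enough room to absorb an exponential weight in the height. So a disturbance at great height is damped exponentially, however many singularities it passes. Time translation, whose generator is $H$, was used by Hershkovits and White \cite{HW} to pass mean convex singularities of closed flows. The new ingredient here is the weighted barrier. The control by $H$ comes from the classification of ancient cylindrical flows \cite{CHH,CHHW,BL}.

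Two further results complete the answer to the two problems. Theorem \ref{thm slow} gives uniqueness over any bounded open set, whatever its singularities, if $|Du_0|\le C\,u_0^2$. This covers the function $\dist(x,\partial\Omega_0)^{-1}+|x|^2$ that is proposed in \cite{SS} for defining a weak flow of $\partial\Omega_0$. Theorem \ref{thm example} provides smooth initial values over a ball that have a continuum of solutions, so the curvature bound in Theorem \ref{thm main} cannot be dropped. Together they show that the two kinds of fattening are independent (Corollary \ref{cor independent}). One case is left open: graphs of bounded curvature with faster gradient growth, after a singularity that is not cylindrical.

Section \ref{sec review} fixes the setting. Section \ref{sec main} contains the main theorem, Section \ref{sec slow} treats arbitrary domains, and Section \ref{sec example} gives the example. Fattening is discussed in Section \ref{sec fattening}. The appendices collect what we need about set flows and about blow-ups.

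\section{Review of mean curvature flow without singularities}\label{sec review}

This section recalls material from \cite{SS}. Points of $\R^{n+1}$ are written $(x,z)$, and $z$ is called the height.

\begin{enumerate}
\item \textbf{Initial values:} An initial value is a continuous function $u_0\colon\R^n\to(-\infty,\infty]$ such that $\Omega_0=\{u_0<\infty\}$ is bounded and $u_0$ is locally Lipschitz on $\Omega_0$. We call it smooth if it is smooth on $\Omega_0$.
\item \textbf{Solutions:} A solution is a continuous function $u\colon\R^n\times[0,\infty)\to(-\infty,\infty]$ with $u(\cdot,0)=u_0$ which is smooth and solves (\ref{eq gmcf}) wherever $u<\infty$ and $t>0$. We write $\Omega_t=\{u(\cdot,t)<\infty\}$ and $M_t=\graph u(\cdot,t)|_{\Omega_t}$. Comparison with large spheres shows that $u\ge\min u_0$ and that $\Omega_t$ lies in the convex hull of $\Omega_0$. So the sets $\{u\le a,\ t\le T\}$ are compact.
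\item \textbf{Approximators:} An approximator of level $L$ is the solution of (\ref{eq gmcf}) on $\R^n\times[0,\infty)$ with bounded derivatives whose initial function is smooth and equals $L$ outside a compact set. The equation is uniformly parabolic in this class. Approximators obey the comparison principle, depend smoothly on parameters, and tend to $L$ as $|x|\to\infty$, locally uniformly in time.
\item \textbf{Truncation:} We fix smooth functions $\chi_L$ with $0\le\chi_L'\le1$, with $\chi_L(z)=z$ for $z\le L$, and with $\chi_L(z)=L+1$ for $L+2\le z\le\infty$.
\item \textbf{Convergence:} We write $u^k\to u$ if $\min\{u^k,a\}\to\min\{u,a\}$ locally uniformly for each $a\in\R$.
\end{enumerate}

\begin{thm}[\cite{SS}]\label{thm SS}
Every initial value has a solution with the following bounds on $\{u\le a\}$, for all $a\in\R$ and $0<t_0<T$. The gradient and the modulus of continuity are bounded for $t\le T$, and all derivatives are bounded for $t_0\le t\le T$. The bounds depend only on $n$, $a$, $t_0$, $T$, $\min u_0$, and the supremum of $|Du_0|$ over $\{u_0<a+2\}$. Approximators of level greater than $a+2$ satisfy the same bounds.

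Consider a sequence of such solutions, or of approximators whose levels tend to infinity. If the initial functions converge to an initial value $u_0$ and the above dependencies are uniformly controlled, then a subsequence converges to a solution with initial value $u_0$.
\end{thm}

We denote by $\frac{\mathrm d}{\mathrm dt}$ the time derivative along the normal motion. On every mean curvature flow, $(\heat)z=0$. A \emph{Jacobi field} is a solution of
\begin{equation}\label{eq jacobi}
\left(\heat\right)\psi=|A|^2\,\psi\;.
\end{equation}
The normal velocity of a smooth family of flows is a Jacobi field. In particular, so are $H$ and $(1+|Du|^2)^{-1/2}$.

\section{Uniqueness past cylindrical singularities}\label{sec main}

In this section $n\ge2$, and $\Omega_0$ is bounded and smooth.

\subsection{The result}

By a \emph{cylinder} in $\R^{m+1}$ we mean a rotated copy of the flow $S^k(\sqrt{-2kt})\times\R^{m-k}$, $1\le k\le m$, with multiplicity one. Spheres are included.

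\begin{defn}\label{def cyl}
Let $(F_t)$ be the level-set flow of $\partial\Omega_0$, and let $0<T\le\infty$. We say that $\partial\Omega_0$ \emph{has only cylindrical singularities before time $T$} if there is an integral Brakke flow $(\mathcal N_t)_{0\le t<T}$ with two properties. First, $\mathcal N_t=\Hm^{n-1}\llcorner F_t$ for almost every $t$. Second, at each $(x,t)$ with $0<t<T$ and $x\in F_t$, some tangent flow of $\mathcal N$ is a cylinder or a hyperplane of multiplicity one.
\end{defn}

We write $G$ for the signed distance to $M_0$, positive below the graph.

\begin{thm}\label{thm main}
Suppose that $\partial\Omega_0$ has only cylindrical singularities before time $T$. Let $u_0$ be a smooth initial value over $\Omega_0$ such that $M_0$ has bounded curvature. Then all solutions with initial value $u_0$ agree for $t<T$.

Moreover, for $a\in\R$ and $T'<T$ there are $C,\eps_0>0$ with the following property. Let $\tilde u_0$ be any initial value whose signed distance function satisfies $\sup|\tilde G-G|<\eps\le\eps_0$. Then any solutions $u$ and $\tilde u$ with initial values $u_0$ and $\tilde u_0$ satisfy
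\begin{equation}\label{eq stability}
\big|\min\{\tilde u,a\}-\min\{u,a\}\big|\le C\,\eps\qquad\text{on }\R^n\times[0,T']\;.
\end{equation}
\end{thm}

\begin{cor}\label{cor main}
A smooth initial value whose graph has bounded curvature has exactly one solution, for all time, in each of the following cases:
\begin{enumerate}
\item $n=2$;
\item $\Omega_0$ is mean convex;
\item $n=3$, and $\partial\Omega_0$ is diffeomorphic to a sphere or belongs to a certain $C^\infty$-dense set of surfaces.
\end{enumerate}
\end{cor}

\begin{proof}
In these cases Definition \ref{def cyl} holds with $T=\infty$. See \cite{GH,Gra} for the first case and \cite{Wh1,Wh2,Wh4,HK} for the second. For the third see \cite{BK}, which builds on \cite{Bre,CCMS,CCS,CHH,HW}.
\end{proof}

\subsection{Proof by linearization}

We enclose $M_0$ between two nearby graphs, join these by a family, and estimate the Jacobi field of the family. Fix $T'<T$ and assume, after a vertical translation, that $u_0\ge1$.

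\paragraph{A family of initial values.}
By \cite[Appendix A.3]{Mau2}, the curvature bound implies that above some height $M_0$ is a single normal graph over $\partial\Omega_0\times\R$, whose $C^1$-norm tends to zero as $z\to\infty$. Hence $M_0$ has a tubular neighborhood of uniform width on which $G$ is smooth with bounded Hessian. For small $\eps>0$ and $s\in[-1,2]$ we set
\[
M_0^{\eps,s}=\{G+\eps\,e^{-z}=\eps\,s\}\;.
\]
We have $G\ge1$ on $\{z\le0\}$. So $z>0$ and $|G|\le2\eps$ hold on $M_0^{\eps,s}$. These hypersurfaces have uniformly bounded curvature, and they are normal graphs over $M_0$ that tend to zero in $C^1$ as $\eps\to0$.

The function $G$ is nonincreasing in $z$. As $z\to\infty$ it tends to the signed distance to $\partial\Omega_0$. Therefore $M_0^{\eps,s}$ is the graph of a smooth initial value $u_0^{\eps,s}$. For each $a$, the gradients of these functions are uniformly bounded on $\{u_0^{\eps,s}<a\}$. The defining function has $z$-derivative at most $-\eps e^{-z}$ and gradient of length at least $\frac12$. So implicit differentiation gives
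\begin{equation}\label{eq initial speed}
|\partial_su_0^{\eps,s}|\le\exp\big(u_0^{\eps,s}\big)\qquad\text{and}\qquad
\frac{|\partial_su_0^{\eps,s}|}{\sqrt{1+|Du_0^{\eps,s}|^2}}\le2\eps\;.
\end{equation}
The term $\eps e^{-z}$ was added to obtain the first of these bounds. Finally,
\begin{equation}\label{eq margin}
G\le-\eps\ \text{ on }\{z\ge u_0^{\eps,-1}\}\qquad\text{and}\qquad G\ge\eps\ \text{ on }\{z\le u_0^{\eps,2}\}\;.
\end{equation}

Let $u^{\eps,s,L}$ be the approximator with initial function $\chi_L\circ u_0^{\eps,s}$. Below the height $L-1$, the initial graphs have uniformly bounded curvature and are graphs of small gradient in balls of a uniform radius. By pseudolocality (\cite{CY}, see also \cite[Section 3.2]{Mau2}) there are $t_0>0$ and $C_0$ such that, for all small $\eps$, all large $L$ and all $s$,
\begin{equation}\label{eq short time}
|A|\le C_0\qquad\text{where }z\le L/2\text{ and }t\le t_0\;.
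\end{equation}

The theorem follows from the next two statements.

\begin{prop}\label{prop CN}
There is $\Lambda\ge1$ such that for all $\eps\le1/\Lambda$, $L\ge\Lambda$ and $s\in[-1,2]$, each point of the graph of $u^{\eps,s,L}$ with $z\le L/2$ and $t\le T'$ satisfies
\begin{equation}\label{eq CN}
|A|\ge\Lambda\quad\Longrightarrow\quad|A|\le\Lambda\,|H|\ \text{ and }\ |\nabla H|\le\Lambda\,H^2\;.
\end{equation}
\end{prop}

\begin{lem}\label{lem barrier}
For $\Lambda\ge1$ there are $\beta>0$ and a smooth function $\varphi\colon\R\to(1,\infty)$ with the following property. On any mean curvature flow, the functions
\[
\Psi_\lambda=\varphi(H)\,e^{\lambda z+\beta t}\,,\qquad0\le\lambda\le4\,,
\]
satisfy $\big(\heat-|A|^2\big)\Psi_\lambda>0$ at every point at which (\ref{eq CN}) holds.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $\eps$ be small and $L$ large, and write $v=u^{\eps,s,L}$. The function
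\[
\psi=\frac{\partial_sv}{\sqrt{1+|Dv|^2}}
\]
is a Jacobi field on the graph of $v$. By (\ref{eq initial speed}) and the comparison principle,
\[
|\psi|\le|\partial_sv|\le e^{L+2}\ \text{ everywhere,}\qquad|\psi|\le2\eps\ \text{ where }t=0\text{ and }z\le L/2\;.
\]
The part of the flow with $z\le L/2$ and $t\le T'$ is compact. On it,
\[
\Psi=2\eps\,\Psi_0+e^{2-L}\,\Psi_4
\]
is a strict supersolution of (\ref{eq jacobi}), by Proposition \ref{prop CN} and Lemma \ref{lem barrier}. We have $\Psi>|\psi|$ for $t=0$ and for $z=L/2$. At a first zero of $\Psi\pm\psi$ we would get
\[
0\ge\left(\heat\right)(\Psi\pm\psi)>|A|^2\,(\Psi\pm\psi)=0\;.
\]
Hence $|\psi|<\Psi$ throughout.

On $\{v\le a,\ t\le T'\}$, both $|Dv|$ and $|H|$ are bounded independently of $\eps$, $s$ and $L$, by Theorem \ref{thm SS} and (\ref{eq short time}). So $|\partial_sv|\le C\,(\eps+e^{-L})$ holds there. Integrating in $s$, we find
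\[
\min\{u^{\eps,-1,L},a\}-\min\{u^{\eps,2,L},a\}\le3C\,(\eps+e^{-L})\qquad\text{for }t\le T'\;.
\]
We let $L\to\infty$ along a subsequence. This yields solutions $\overline u$ and $\underline u$ with initial values $u_0^{\eps,-1}$ and $u_0^{\eps,2}$ such that
\[
\min\{\overline u,a\}-\min\{\underline u,a\}\le3C\,\eps\qquad\text{for }t\le T'\;.
\]
If $\sup|\tilde G-G|<\eps$, then (\ref{eq margin}) and Lemma \ref{lem comparison} show that $\underline u\le\tilde u\le\overline u$ for every solution $\tilde u$ with initial value $\tilde u_0$. The same holds for $u$. This proves (\ref{eq stability}). Uniqueness follows by taking $\tilde u_0=u_0$ and letting $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem barrier}]
Let $c=8n\Lambda$. By mollifying $\max\{c,|H|-c\}$ we obtain a smooth function $\varphi\ge c$ with
\[
\varphi(H)=c\ \text{ for }|H|\le c\,,\qquad\varphi(H)=|H|-c\ \text{ for }|H|\ge3c\;.
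\]
Since $H$ is a Jacobi field and $(\heat)z=0$,
\begin{equation}\label{eq barrier}
\begin{split}
e^{-\lambda z-\beta t}\left(\heat-|A|^2\right)\Psi_\lambda
={}&(\varphi'H-\varphi)\,|A|^2-\varphi''\,|\nabla H|^2-2\lambda\,\varphi'\,\langle\nabla H,\nabla z\rangle\\
&+\big(\beta-\lambda^2|\nabla z|^2\big)\,\varphi\;.
\end{split}
\end{equation}
If $|H|\ge c$, then $|A|\ge|H|/\sqrt n\ge\Lambda$, so the conclusions of (\ref{eq CN}) apply.

For $|H|\ge3c$ we have $\varphi'H-\varphi=c$, $\varphi''=0$ and $|\varphi'|=1$. The first three terms on the right of (\ref{eq barrier}) then add up to at least
\[
\frac cn\,H^2-8\Lambda\,H^2=0\;.
\]
For $|H|\le3c$, (\ref{eq CN}) gives $|A|\le3c\Lambda$. The terms with $\nabla H$ vanish unless $|H|\ge c$, and then $|\nabla H|\le9c^2\Lambda$. So the first three terms are bounded by a constant that depends only on $n$ and $\Lambda$. The last term is at least $(\beta-16)\,c$ for $\beta\ge16$. Thus the assertion holds for large $\beta$.
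\end{proof}

\subsection{Points of large curvature}

\begin{proof}[Proof of Proposition \ref{prop CN}]
Assume the contrary. Then there are $\eps_i\to0$, $L_i\to\infty$, $s_i$, and points $(x_i,z_i,t_i)$ on the corresponding flows, with $z_i\le L_i/2$ and $t_i\le T'$, at which
\begin{equation}\label{eq bad}
|A|\ge i\,,\qquad\text{and}\qquad|A|>i\,|H|\ \text{ or }\ |\nabla H|>i\,H^2\;.
\end{equation}
By (\ref{eq short time}), $t_i\ge t_0$ for large $i$. By Theorem \ref{thm SS}, $z_i\to\infty$. The $x_i$ are bounded, by comparison with spheres. Let $\M^i$ be the flows translated downwards by $z_i$. We may assume that $X_i=(x_i,0,t_i)$ converges to a point $X$.

\paragraph{The limit flow.}
The initial graphs have uniformly bounded area ratios. Below a fixed large height this follows from the gradient bound. Above that height we use $1\le|\nabla z|+|\nu^{n+1}|$, where $\nu$ is the unit normal. The integral of $|\nu^{n+1}|$ over the part of the graph in a ball of radius $r$ is the area of its projection, hence at most $C\,r^n$. By the coarea formula the same bound holds for $|\nabla z|$, since almost every nonempty horizontal section is a $C^1$-small normal graph over $\partial\Omega_0$.

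By Huisken's monotonicity formula the area ratios stay bounded. So a subsequence of $\M^i$ converges to an integral Brakke flow $(\mu_t)$, and $X$ lies in its support. Since $z_i\to\infty$, $L_i-z_i\to\infty$ and $\eps_i\to0$, we have $\mu_0=\Hm^n\llcorner(\partial\Omega_0\times\R)$. The support of $(\mu_t)$ is a set flow. By Lemma \ref{lem product} it is contained in $(F_t\times\R)_t$.

\paragraph{Multiplicity one.}
Let $\overline\mu_t$ be the product of $\mathcal N_t$ with Lebesgue measure on $\R$. We claim that
\begin{equation}\label{eq mult}
\mu_t\le\overline\mu_t\qquad\text{for almost every }t<T\;.
\end{equation}
Let $t^*\in[0,T]$ be maximal such that this holds for almost every $t<t^*$, and suppose that $t^*<T$. For $t'>\tau$ and $p\in\R^{n+1}$ we write
\[
\Theta(p,t';\tau)=\big(4\pi(t'-\tau)\big)^{-n/2}\int\exp\left(-\frac{|q-p|^2}{4(t'-\tau)}\right)\mathrm d\mu_\tau(q)\;.
\]

Let $x\in F_{t^*}$, and suppose first that $t^*>0$. The Gaussian density of $\mathcal N$ at $(x,t^*)$ is that of a hyperplane or a cylinder, so it is less than $2$. We choose $\tau<t^*$ with $\mu_\tau\le\overline\mu_\tau$, so close to $t^*$ that the Gaussian integral of $\mathcal N_\tau$ centered at $(x,t^*)$ is less than $2$. The measure $\overline\mu_\tau$ is invariant under vertical translations. Hence
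\begin{equation}\label{eq less two}
\Theta\big((x',z'),t';\tau\big)<2\qquad\text{for all }(x',t')\text{ near }(x,t^*)\text{ with }t'>\tau\text{, and all }z'\;.
\end{equation}
If $t^*=0$, then (\ref{eq less two}) holds with $\tau=0$, because $\partial\Omega_0$ is smooth.

For almost every $t'$ the measure $\mu_{t'}$ is integer rectifiable. At $\mu_{t'}$-almost every $p$, its multiplicity is $\lim_{r\to0}\Theta(p,t'+r^2;t')$. By monotonicity this is at most $\Theta(p,t';\tau)$. The spacetime track of $(F_t)$ is compact, so finitely many of the neighborhoods in (\ref{eq less two}) cover it for times near $t^*$. Thus $\mu_{t'}$ has multiplicity one for almost every $t'$ near $t^*$. Since it is supported in $F_{t'}\times\R$, we get $\mu_{t'}\le\overline\mu_{t'}$. This contradicts the choice of $t^*$ and proves (\ref{eq mult}).

\paragraph{Blow-up.}
We rescale $(\mu_t)$ at $X$ along scales for which $(\overline\mu_t)$ converges to a hyperplane or a cylinder. By (\ref{eq mult}), the resulting tangent flow is a nonzero integral shrinker whose measure is bounded by that of this hyperplane or cylinder. By the constancy theorem the two coincide. So Lemma \ref{lem blowup} applies to $\M^i$ and $X_i$.

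Let $r_i$ be the largest $r$ such that $|A|\le1/r$ holds on $\M^i$ in the backward parabolic ball of radius $r$ at $X_i$. Then $r_i\le1/i$. After rescaling by $1/r_i$ at $X_i$, a subsequence converges, and it does so smoothly in a backward neighborhood of the origin. The limit is not a hyperplane, since otherwise the local regularity theorem would contradict the maximality of $r_i$. By Lemma \ref{lem blowup} it is convex and noncollapsed, and so $H\ne0$ at the origin. Therefore the scale invariant quotients $|A|/|H|$ and $|\nabla H|/H^2$ are bounded at $X_i$. This contradicts (\ref{eq bad}).
\end{proof}

\begin{rem*}
The same argument applies to the solution $u$ itself. Along any sequence of points with $|A|\to\infty$ and $t\le T'$, the flow rescaled by $|A|$ subconverges to one of the convex ancient solutions classified in \cite{BL}. This describes the shape of the graph where it leaves for infinity or returns from there.
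\end{rem*}

\section{Uniqueness over arbitrary domains}\label{sec slow}

We now allow any $n\ge1$ and any bounded open set $\Omega_0$. In exchange, the graph must not approach its enveloping cylinder too quickly.

\begin{thm}\label{thm slow}
Let $u_0\ge1$ be an initial value with $|Du_0|\le\ell\,u_0^2$ almost everywhere in $\Omega_0$, for some $\ell\ge1$. Then there is exactly one solution.
\end{thm}

The proof doubles the variables, as is done for entire graphs in \cite{BBBL}. The penalization is the grim reaper. One-dimensional solutions play a similar role in \cite{AC}.

\begin{proof}
The hypothesis says that $1/u_0$ is $\ell$-Lipschitz on $\R^n$. Let $u$ and $v$ be solutions, and let $T_0=1/(60\ell)$. For $\sigma>0$ we set
\[
\lambda=\frac\pi{2\sigma}\,,\qquad\Gamma(\zeta)=-\frac1\lambda\log\cos(\lambda|\zeta|)\,,\qquad\alpha(t)=2\ell\sigma\,(1+60\ell\,t)\;.
\]
On $[0,T_0]$ we have
\begin{equation}\label{eq alpha}
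2\alpha+4\lambda\alpha^2\le(8+32\pi)\,\ell^2\sigma<120\,\ell^2\sigma=\dot\alpha\;.
\end{equation}

\paragraph{A two-point inequality.}
We claim that
\[
\Phi(x,y,t)=u(x,t)-\alpha(t)\,u(x,t)^2-v(y,t)-\Gamma(x-y)<0
\]
whenever $t\le T_0$, $x\in\Omega_t$ and $|x-y|<\sigma$. For $t=0$ this follows from
\[
u_0(y)\ge\frac{u_0(x)}{1+\ell\sigma\,u_0(x)}\ge u_0(x)-\ell\sigma\,u_0(x)^2\;.
\]
On $\{\Phi\ge0\}$ the quantities $u$, $v$ and $\Gamma$ are less than $1/\alpha$, so this set is compact. If the claim fails, there is a first time $t>0$ at which the maximum of $\Phi$ is zero. At a maximum point, $q=1-2\alpha u$ lies in $(-1,1)$, and
\[
q\,Du(x)=D\Gamma(x-y)=Dv(y)\;.
\]
Hence there is an orthonormal basis such that $x-y$, $Du(x)$ and $Dv(y)$ are all multiples of $e_n$. With $b_1=(1+|Du|^2)^{-1/2}$ and $b_2=(1+|Dv|^2)^{-1/2}$, we have
\[
\dot u=\sum_{i<n}u_{ii}+b_1^2\,u_{nn}\,,\qquad\dot v=\sum_{i<n}v_{ii}+b_2^2\,v_{nn}\,,\qquad\Gamma_{nn}=\frac\lambda{b_2^2}\;.
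\]
The second derivatives of $\Phi$ in the directions $(e_i,e_i)$, $i<n$, and $(b_1e_n,b_2e_n)$ are nonpositive. Their sum gives
\[
q\,\dot u-\dot v\le2\alpha\,b_1^2\,|Du|^2+\lambda\left(1-\frac{b_1}{b_2}\right)^2.
\]
From $|Dv|=|q|\,|Du|$ we get $|q|\le b_1/b_2\le1$, and so $0\le1-b_1/b_2\le2\alpha u$. Since $u\ge1$,
\[
0\le\dot\Phi=q\,\dot u-\dot v-\dot\alpha\,u^2\le\big(2\alpha+4\lambda\alpha^2-\dot\alpha\big)\,u^2\;.
\]
This contradicts (\ref{eq alpha}) and proves the claim.

\paragraph{Uniqueness up to $T_0$.}
Taking $x=y$ and $\sigma\to0$, and using the symmetry between $u$ and $v$, we see that $u=v$ wherever both are finite and $t\le T_0$. By continuity, $E=\{u<\infty=v,\ t\le T_0\}$ is then open and closed in $\{u<\infty,\ t\le T_0\}$. It does not meet $\{t=0\}$. If $E$ were nonempty, $u+t$ would attain a minimum on it. There we would have $\dot u\le-1$ and $D^2u\ge0$, in contradiction to (\ref{eq gmcf}). By symmetry, $u=v$ for $t\le T_0$.

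\paragraph{Iteration.}
We use the claim with $v=u$ and $|x-y|=\sigma/2$, where $\Gamma\le\sigma$. Letting $\sigma\to0$ gives $|Du|\le8\ell\,u^2+2$ at time $T_0$. So at that time
\begin{equation}\label{eq gradient}
(1+|Du|^2)^{-1/2}\ge\frac{z^{-2}}{11\ell}\qquad\text{on }M_t\;.
\end{equation}
The left side is a supersolution of the heat equation on $M_t$. For $a>1$, the function $z^{-2}-a^{-2}$ is a subsolution that vanishes at $z=a$. The maximum principle on $\{z\le a\}$, followed by $a\to\infty$, shows that (\ref{eq gradient}) holds for all $t\ge T_0$. So the first two steps can be repeated from time $T_0$ on, with $11\ell$ in place of $\ell$ and with time steps of fixed length.
\end{proof}

\begin{rem*}
The exponent $2$ cannot be increased, already for $n=1$. Let $\Omega_0=(-1,0)\cup(0,1)$ and $u_0=\dist(\cdot,\partial\Omega_0)^{-\gamma}$ with $0<\gamma<1$, so that $|u_0'|=\gamma\,u_0^{1+1/\gamma}$ and $\int_{-1}^1u_0<\infty$. The equation reads $\dot u=(\arctan u_x)_x$. Approximation from below and Fatou's lemma give a solution with $\int_{-1}^1u(\cdot,t)\le C+\pi t$. Another solution is obtained by solving on the two intervals separately. It is infinite at $-1$, $0$ and $1$. Comparison with grim reapers over intervals of length $\frac43$ gives $\int_{-1}^1u(\cdot,t)\ge\frac32\pi t-C$ for it. So the two solutions differ.
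\end{rem*}

\section{Non-uniqueness over convex domains}\label{sec example}

In this section $n\ge2$. We add thin, tall walls to a given initial graph. A wall with a free edge disappears quickly, however tall it is. A tall wall whose edge is embedded in other walls lasts as long as these do. We build infinitely many walls that accumulate at $\partial\Omega_0$, each of them held by later ones. They may then all persist, or they may all collapse.

\subsection{Thin walls with a free edge}

The following lemma is a relative of White's expanding hole theorem \cite{Wh1}. It requires no bound on the height of the wall and none on the boundary values.

\begin{lem}\label{lem wall}
Let $Q'\Subset Q\subset\R^n$ be bounded, open and convex, let $f\in C^0(\overline Q)$, and let $D\subset Q'$ be a nonempty compact subset of a hyperplane $\Pi$. For each $\eps>0$ there are $w,\tau\in(0,\eps)$ with the following property. If $u$ is a smooth solution of (\ref{eq gmcf}) on $Q\times[0,\tau]$ and
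\[
u(x,0)\le f(x)\qquad\text{for all }x\in Q\text{ with }\dist(x,D)\ge w\,,
\]
then $u(\cdot,\tau)\le f+\eps$ on $Q'$.
\end{lem}

\begin{proof}
Let $K_t=\{z\le u(\cdot,t)\}$. We use the following form of the maximum principle. Let $\phi$ be smooth on a compact spacetime cylinder, and negative on the part of $(K_t)$ in its parabolic boundary. Suppose that
\begin{equation}\label{eq test}
\partial_t\phi-\tr_PD^2\phi<0\qquad\text{for all hyperplanes }P
\end{equation}
at each zero of $\phi$ after the initial time. Then $\phi<0$ on $(K_t)$. Indeed, a first zero on the graph would violate (\ref{eq test}) for the tangent plane, and a first zero below the graph would violate it for every $P$.

\paragraph{Chains.}
We choose Euclidean coordinates $(\xi,y)\in\R^n\times\R$ on $\R^{n+1}$ with $\Pi\times\R=\{y=0\}$. Let $S=\{(x,z):x\in Q,\ z>f(x)\}$. We call the points $(x,f(x)+\eps)$ with $x\in\overline{Q'}$ \emph{targets}. We have to show that no target lies in $K_\tau$.

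The set $S\cap\{y=0\}$ is connected and relatively open. As $n\ge2$, it contains a point $(\xi_0,0)\notin D\times\R$. By compactness there are $r>0$ and $N\in\mathbb N$ such that the following holds.
\begin{itemize}
\item The ball of radius $r$ about each target lies in $S$, and $B_{6r}(\xi_0,0)$ is disjoint from $D\times\R$.
\item For each target $(\xi,y)$ with $|y|<r$ there is a chain $\xi_0,\xi_1,\dots,\xi_N=\xi$ with $|\xi_{k+1}-\xi_k|\le r$ and $B_{6r}(\xi_k,0)\subset S$.
\end{itemize}
We set $\tau=N\,w^{2/3}$ and take $w$ small in terms of $n$, $r$, $N$ and $\eps$. We write $Z(\xi',\rho)=\{|\xi-\xi'|\le\rho,\ |y|\le r\}$.

By hypothesis, $K_0\cap S\subset\{|y|<w\}$. Comparison with spheres of radius $r/2$ shows that, for $t\le\tau$, the set $K_t$ contains no target with $|y|\ge r$ and does not meet the faces $|y|=r$ of $Z(\xi_k,4r)$.

\paragraph{The wall stays thin.}
Let $|\xi'-\xi_k|\le3r$ and $q=|\xi-\xi'|^2+7nt$. For $t>0$ we have
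\[
(\partial_t-\tr_PD^2)\,q^2\ge(10n-8)\,q>0\;.
\]
So the maximum principle applies to $\pm y-w-r^{-3}q^2$ on $Z(\xi',r)\times[0,\tau]$. Evaluating at $\xi=\xi'$, we obtain
\begin{equation}\label{eq thin}
|y|\le w+r^{-3}(7n\tau)^2\le2w\qquad\text{on }K_t\cap Z(\xi_k,3r)\,,\quad t\le\tau\;.
\end{equation}

\paragraph{The hole advances.}
Let $t_k=k\,w^{2/3}$. We show by induction that $K_{t_k}\cap Z(\xi_k,r)=\emptyset$. For $k=0$ this holds by the choice of $\xi_0$. Assume it for some $k<N$. Let $\rho(t)^2$ increase linearly from $r^2/4$ to $4r^2$ on $[t_k,t_{k+1}]$. With $\zeta=\xi-\xi_k$ and $\kappa=1/(10rw)$, we consider
\[
\phi=y^2+5w^2\,(E-1)\,,\qquad E=\exp\big(\kappa\,(\rho(t)^2-|\zeta|^2)\big)\,,
\]
on $Z(\xi_k,3r)\times[t_k,t_{k+1}]$. If $|\zeta|=3r$, or if $t=t_k$ and $|\zeta|\ge r$, then $E<\frac15$. By (\ref{eq thin}), $\phi$ is therefore negative on the part of $(K_t)$ in the parabolic boundary.

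At a zero of $\phi$ we have $E\le1$, and so $r/2\le|\zeta|\le3r$. Let $e$ be the unit vector in the $y$-direction, and let $\top$ denote the projection onto $P$. Since $\zeta\perp e$, we have $|\zeta^\top|^2\ge|\zeta|^2\,(1-|e^\top|^2)$. Hence
\[
\partial_t\phi-\tr_PD^2\phi\le\big(20w^2\kappa^2|\zeta|^2E-2\big)\,|e^\top|^2+5w^2\kappa E\,\big((\rho^2)'+2n-4\kappa|\zeta|^2\big)\;.
\]
The first bracket is at most $\frac95-2$. The second is at most $4r^2w^{-2/3}+2n-r/(10w)$, which is negative for small $w$. So $\phi<0$ on $K_{t_{k+1}}\cap Z(\xi_k,3r)$. At time $t_{k+1}$ we have $\phi\ge0$ on $Z(\xi_k,2r)$, and this set contains $Z(\xi_{k+1},r)$. The induction is complete. For $k=N$ it shows that the target is not in $K_\tau$.
\end{proof}

\subsection{Example with a continuum of solutions}

\begin{thm}\label{thm example}
Let $n\ge2$, let $\Omega_0$ be bounded, open and convex, and let $g$ be a smooth initial value over $\Omega_0$. For each compact subset of $\Omega_0$ there is a smooth initial value $u_0\ge g$ over $\Omega_0$ which equals $g$ on this subset and has a continuum of different solutions.
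\end{thm}

\begin{proof}
We may assume $g\ge0$. We exhaust $\Omega_0$ by compact convex polytopes $P_0,P_1,\dots$ with $P_k\subset\operatorname{int}P_{k+1}$, where $P_0$ contains the given compact set. For $k\ge1$ and each hyperplane $\Pi$ that is spanned by a facet of $P_k$, we call $\Pi\cap P_{k+1}$ a \emph{wall of generation $k$}. These walls cover $\partial P_k$ and do not meet $P_{k-1}$. We enumerate all walls as $D_1,D_2,\dots$ in the order of their generations $k(j)$, and we write $\Pi_j$ for the hyperplane of $D_j$. With $Q_j=\operatorname{int}P_{j+3}$ we have $D_j\subset Q_{j-1}$.

\paragraph{The initial value.}
Let $f_0=g$ and $h_0=\max_{P_1}g+2$. Suppose that $f_{j-1}$ and $h_{j-1}$ have been chosen. Lemma \ref{lem wall}, applied to $Q_{j-1}\Subset Q_j$, $f_{j-1}$, $D_j$ and $\eps=2^{-j}$, provides $w_j$ and $\tau_j$. Let $U_j\Subset\Omega_0$ be an open neighborhood of $D_j$ that is disjoint from $P_{k(j)-1}$ and on which $\dist(\cdot,D_j)<w_j$. We choose $\lambda_j$ so large that
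\[
S_j=\Big\{x\in P_{k(j)+1}:\dist(x,\Pi_j)\le\frac\pi{2\lambda_j}\Big\}\subset U_j\;.
\]
We set $h_j=h_{j-1}+\lambda_j$, choose $0\le r_j\in C_c^\infty(U_j)$ with $r_j\ge h_j$ on $S_j$, and set $f_j=f_{j-1}+r_j$. The sum in
\[
u_0=g+\sum_{j=1}^\infty r_j
\]
is locally finite in $\Omega_0$. So $u_0$ is a smooth initial value, and $u_0=g$ on $P_0$.

\paragraph{Approximators whose walls collapse.}
Let $\underline u^K$ be the approximator with initial function $\chi_K\circ g+r_1+\dots+r_K\le f_K$. If $\underline u^K\le f_j+c$ holds on $Q_j$ at some time, with a constant $c$, then $\underline u^K\le f_{j-1}+c+2^{-j}$ holds on $Q_{j-1}$ at the time $\tau_j$ later. We use this for $j=K,\dots,1$ and obtain
\begin{equation}\label{eq lower}
\underline u^K(\cdot,t_K)\le g+1\quad\text{on }Q_0\,,\qquad\text{where }t_K=\tau_1+\dots+\tau_K<1\;.
\end{equation}

\paragraph{Approximators whose walls persist.}
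Let $\eta$ be a smooth cut-off function that equals $1$ on $P_{K-1}$ and is supported in $\operatorname{int}P_K$. Let $\overline u^K$ be the approximator with initial function $\eta\,u_0+(1-\eta)\,L_K$, where the constant $L_K\ge K+\max_{P_K}u_0$ is still to be chosen. Our lower barriers are the inverted grim reapers
\begin{equation}\label{eq reaper}
h+\frac1\lambda\log\cos\big(\lambda\dist(x,\Pi)\big)-\lambda\,t\;.
\end{equation}
They solve (\ref{eq gmcf}) on a slab around the hyperplane $\Pi$ and tend to $-\infty$ at its boundary.

First let $\Pi$ be spanned by a facet of $P_K$, let $h=L_K-1$, and choose $\lambda$ so large that the slab avoids the support of $\eta$. Far from the origin we have $\overline u^K\ge L_K-1$ for $t\le1$. So comparison gives $\overline u^K\ge L_K-1-\lambda$ on $\Pi\times[0,1]$. Here $\lambda$ does not depend on $L_K$. We can therefore fix $L_K$ such that the following holds for $k=K$:
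\begin{equation}\label{eq induction}
\overline u^K\ge h_j\quad\text{on }\partial P_k\times[0,1]\qquad\text{for }j=0\text{ and for all }j\text{ with }k(j)<k\;.
\end{equation}

Suppose that (\ref{eq induction}) holds for $k+1\le K$, and let $D_j$ be of generation $k$. On $S_j$ we compare $\overline u^K$ with (\ref{eq reaper}) for $h=h_j$, $\lambda=\lambda_j$ and $\Pi=\Pi_j$. Initially $\overline u^K\ge u_0\ge h_j$ on $S_j$. The boundary of $S_j$ lies in $\partial P_{k+1}$ or in the boundary of the slab. Hence $\overline u^K\ge h_j-\lambda_j=h_{j-1}$ on $D_j\times[0,1]$. The walls of generation $k$ cover $\partial P_k$, and the $h_j$ increase. So (\ref{eq induction}) holds for $k$. By downward induction,
\begin{equation}\label{eq upper}
\overline u^K\ge h_0\ge g+2\qquad\text{on }\partial P_1\times[0,1]\;.
\end{equation}

\paragraph{Passing to the limit.}
We fix $x_0\in\partial P_1$ and $b\in[g(x_0)+1,g(x_0)+2]$. By (\ref{eq lower}), (\ref{eq upper}) and continuous dependence, some convex combination of the two initial functions has an approximator $u^K$ with $u^K(x_0,t_K)=b$. For each $a$ and all large $K$, this combination equals $u_0$ on $\{g\le a\}$ and is at least $a$ elsewhere. By Theorem \ref{thm SS}, a subsequence of $(u^K)$ converges to a solution $u$ with initial value $u_0$. It satisfies $u(x_0,\sum_j\tau_j)=b$. Different values of $b$ give different solutions.
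\end{proof}

\section{Fattening of the graph and of the shadow}\label{sec fattening}

We say that a closed set \emph{fattens} if some time slice of its level-set flow has interior points.

\begin{prop}\label{prop extremal}
Every initial value $u_0$ has a smallest solution $u^-$ and a largest solution $u^+$. The level-set flow of $M_0$ is $\{u^-\le z\le u^+\}$, and the level-set flow of $\R^n\setminus\Omega_0$ is $\{u^+=\infty\}$. In particular, the solution is unique if and only if $M_0$ does not fatten.
\end{prop}

\begin{proof}
We apply Theorem \ref{thm SS} to the initial values
\[
u_0^{+,\eps}(x)=\max_{|y-x|\le\eps}u_0(y)+\eps\,,\qquad u_0^{-,\eps}(x)=\min_{|y-x|\le\eps}u_0(y)-\eps\;.
\]
Along a sequence $\eps\to0$ the solutions $u^{\pm,\eps}$ converge to solutions $u^\pm$ with initial value $u_0$. By Theorem \ref{thm avoidance} and Lemma \ref{lem comparison}, a set flow that starts in $\{z\le u_0\}$ stays in $\{z\le u^{+,\eps}\}$, and hence in $\{z\le u^+\}$. Likewise, a set flow that starts in $\{z\ge u_0\}$ stays in $\{z\ge u^-\}$. So every solution lies between $u^-$ and $u^+$, and the level-set flow of $M_0$ lies in $\{u^-\le z\le u^+\}$. The latter set is itself a set flow. Indeed, a connected closed flow that is disjoint from it at some time lies in $\{z<u^-\}$ or in $\{z>u^+\}$, and it stays there by Lemma \ref{lem comparison}.

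Let $(C_t)$ be the level-set flow of $\R^n\setminus\Omega_0$. By Lemma \ref{lem product}, $C_t\times\R$ is a set flow. It starts in $\{z\le u_0\}$, so $u^+=\infty$ on $C_t$. Conversely, $\{u^+=\infty\}\times\R$ is the decreasing intersection of the set flows $\{z\le u^+-h\}$, and so it is a set flow. By Lemma \ref{lem product} it lies in $C_t\times\R$.
\end{proof}

In the situations of Corollary \ref{cor main} and Theorem \ref{thm slow}, the shadow is thus the complement of the level-set flow of $\R^n\setminus\Omega_0$. In the case of Theorem \ref{thm slow} this holds whether or not $\partial\Omega_0$ fattens.

\begin{cor}\label{cor independent}
There are complete graphs that fatten although $\partial\Omega_0$ does not. There are complete graphs that do not fatten although $\partial\Omega_0$ does.
\end{cor}

\begin{proof}
For the first assertion, apply Theorem \ref{thm example} to a ball. For the second, let $\Omega_0$ be the region enclosed by a figure eight \cite{ES}, or a smooth domain in $\R^3$ whose boundary fattens \cite{IW}. Theorem \ref{thm slow} applies to $u_0=1+\dist(\cdot,\R^n\setminus\Omega_0)^{-1}$. In both cases we conclude with Proposition \ref{prop extremal}.
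\end{proof}

\appendix

\section{Set flows}

A \emph{set flow} is a closed subset of spacetime with the following property: a smooth flow of closed hypersurfaces that is disjoint from it at some time remains disjoint from it. The \emph{level-set flow} of a closed set is the largest set flow that starts from it. The support of an integral Brakke flow of hypersurfaces is a set flow. We refer to \cite{ES,Ilm} for these facts.

\begin{thm}[\cite{Wh5}]\label{thm avoidance}
Two set flows in Euclidean space, compact or not, remain disjoint if they have positive distance initially.
\end{thm}

\begin{lem}\label{lem comparison}
For a solution $u$, the sets $\{z\le u\}$ and $\{z\ge u\}$ are set flows. If $u$ and $v$ are solutions and $\{z\le u_0\}$ has positive distance from $\{z\ge v_0\}$, then $u\le v$.
\end{lem}

\begin{proof}
Since $u$ is continuous with values in $(-\infty,\infty]$, both sets are closed, and their boundary in spacetime is the track of the graph. A first contact with a closed smooth flow would thus be a contact of two smooth flows, which is impossible. The second assertion follows from Theorem \ref{thm avoidance}.
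\end{proof}

\begin{lem}\label{lem product}
Let $C_0\subset\R^n$ be closed with compact boundary, and let $(C_t)$ be its level-set flow. Then $(C_t\times\R)$ is a set flow, and it contains every set flow that starts in $C_0\times\R$.
\end{lem}

\begin{proof}
Let $w$ be the viscosity solution of the level-set equation with initial function $\min\{\dist(\cdot,C_0),1\}$, so that $C_t=\{w(\cdot,t)=0\}$. As a function on $\R^{n+1}$, $w$ is again a solution. Hence $\{w=0\}\times\R$ and $\{w\ge c\}\times\R$ are set flows. For $c>0$ the latter starts at positive distance from $C_0\times\R$, and Theorem \ref{thm avoidance} applies.
\end{proof}

\section{Blow-ups near cylindrical singularities}

A sequence of smooth, properly embedded flows with uniformly bounded area ratios subconverges to an integral Brakke flow \cite{Ilm}. Huisken's monotonicity formula \cite{Hui} holds for the limit. By White's local regularity theorem \cite{Wh3} the convergence is smooth near each point of Gaussian density one, and the limit is unit-regular. The Gaussian densities of the cylinders in $\R^{n+1}$ are finitely many numbers in $(1,2)$. We use three further results.

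\begin{thm}[\cite{CIM}]\label{thm CIM}
Given $n$, $\lambda_0$ and $C$, there is $R$ with the following property. A shrinker in $\R^{n+1}$, in the varifold sense, is a hyperplane or a cylinder if it has entropy at most $\lambda_0$ and if in $B_R$ it is smooth and embedded with $H\ge0$ and $|A|\le C$.
\end{thm}

\begin{thm}[\cite{BL}]\label{thm BL}
An ancient, unit-regular, integral Brakke flow in $\R^{n+1}$ whose tangent flow at $-\infty$ is a cylinder is convex and noncollapsed, and it is smooth until it becomes extinct.
\end{thm}

For spheres this is classical. For $S^{n-1}\times\R$ it is due to \cite{CHH,CHHW}, which is all that is needed for planar domains.

\begin{thm}[\cite{HK}]\label{thm HK}
A nonflat, convex, noncollapsed ancient flow has $H>0$ at its regular points. Each of its tangent flows is a cylinder or a hyperplane of multiplicity one.
\end{thm}

The following consequence is a form of the canonical neighborhood theorems of \cite{CHH,CHHW,BL}. We include the argument, which follows these works, because we need it for sequences of flows.

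\begin{lem}\label{lem blowup}
Let $\M^i$ be smooth, properly embedded flows in $\R^{n+1}$ with uniformly bounded area ratios that converge to a Brakke flow $\M$. Let $X_i\in\M^i$ converge to a point $X$ after the initial time, at which some tangent flow of $\M$ is a cylinder or a hyperplane of multiplicity one. Let $r_i\to0$. Then each limit of the parabolic rescalings of $\M^i$ by $1/r_i$ at $X_i$ is a hyperplane of multiplicity one or a nonflat, convex, noncollapsed ancient flow.
\end{lem}

\begin{proof}
We use induction over the finitely many possible values of the density $\theta$ of $\M$ at $X$. For $\theta=1$ the assertion follows from the local regularity theorem. So let $\theta$ be the density of $S^k\times\R^{n-k}$. By a diagonal argument there are $R_i\to0$ with $R_i/r_i\to\infty$ such that the rescalings by $1/R_i$ at $X_i$ converge to such a cylinder. By monotonicity, all limits at smaller scales have entropy at most $\theta$.

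We fix a small $\eta>0$. We call a scale $\rho$ \emph{cylindrical} if the time $-1$ slice of the rescaling by $1/\rho$ at $X_i$ is, in $B_{1/\eta}$, a graph of $C^2$-norm at most $\eta$ over a rotated copy of $S^k(\sqrt{2k})\times\R^{n-k}$. Let $\rho_i$ be the infimum of all $\rho\ge r_i$ such that every scale in $[\rho,R_i]$ is cylindrical. The convergence to the cylinder is smooth for negative times, so $R_i/\rho_i\to\infty$.

Let $\M'$ be a subsequential limit of the rescalings by $1/\rho_i$. In a large ball, each tangent flow of $\M'$ at $-\infty$ is a graph over a cylinder with $C^{1,1}$-norm at most $\eta$. There it is smooth, with $H>0$ and bounded curvature. If $\eta$ is small, Theorem \ref{thm CIM} shows that it is a cylinder of density $\theta$. By Theorem \ref{thm BL}, $\M'$ is convex and noncollapsed. If $\rho_i/r_i$ is bounded along a subsequence, we are done.

Otherwise $\M'$ is not a cylinder that shrinks to the origin. For if it were, all scales in $[\rho_i/2,\rho_i]$ would be cylindrical for large $i$. By the equality case of the monotonicity formula, the density of $\M'$ at the origin is thus less than $\theta$. By Theorem \ref{thm HK}, the induction hypothesis applies to the rescaled flows, their limit $\M'$, and the scales $r_i/\rho_i\to0$. The assertion follows.
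\end{proof}

\begin{thebibliography}{99}

\bibitem{AC}\emph{Ben Andrews} and \emph{Julie Clutterbuck}, Time-interior gradient estimates for quasilinear parabolic equations, Indiana Univ.\ Math.\ J.\ \textbf{58} (2009), 351--380.

\bibitem{ADS}\emph{Sigurd Angenent}, \emph{Panagiota Daskalopoulos}, and \emph{Natasa Sesum}, Dynamics of convex mean curvature flow, \texttt{arXiv:2305.17272}.

\bibitem{BK}\emph{Richard H.\ Bamler} and \emph{Bruce Kleiner}, On the multiplicity one conjecture for mean curvature flows of surfaces, \texttt{arXiv:2312.02106}.

\bibitem{BL}\emph{Richard H.\ Bamler} and \emph{Yi Lai}, Classification of ancient cylindrical mean curvature flows and the Mean Convex Neighborhood Conjecture, \texttt{arXiv:2512.24524}.

\bibitem{BBBL}\emph{Guy Barles}, \emph{Samuel Biton}, \emph{Mariane Bourgoing}, and \emph{Olivier Ley}, Uniqueness results for quasilinear parabolic equations through viscosity solutions' methods, Calc.\ Var.\ Partial Differential Equations \textbf{18} (2003), 159--179.

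\bibitem{Bre}\emph{Simon Brendle}, Embedded self-similar shrinkers of genus 0, Ann.\ of Math.\ \textbf{183} (2016), 715--728.

\bibitem{CY}\emph{Bing-Long Chen} and \emph{Le Yin}, Uniqueness and pseudolocality theorems of the mean curvature flow, Comm.\ Anal.\ Geom.\ \textbf{15} (2007), 435--490.

\bibitem{CCMS}\emph{Otis Chodosh}, \emph{Kyeongsu Choi}, \emph{Christos Mantoulidis}, and \emph{Felix Schulze}, Mean curvature flow with generic initial data, Invent.\ Math.\ \textbf{237} (2024), 121--220.

\bibitem{CCS}\emph{Otis Chodosh}, \emph{Kyeongsu Choi}, and \emph{Felix Schulze}, Mean curvature flow with generic initial data II, \texttt{arXiv:2302.08409}.

\bibitem{CHH}\emph{Kyeongsu Choi}, \emph{Robert Haslhofer}, and \emph{Or Hershkovits}, Ancient low-entropy flows, mean-convex neighborhoods, and uniqueness, Acta Math.\ \textbf{228} (2022), 217--301.

\bibitem{CHHW}\emph{Kyeongsu Choi}, \emph{Robert Haslhofer}, \emph{Or Hershkovits}, and \emph{Brian White}, Ancient asymptotically cylindrical flows and applications, Invent.\ Math.\ \textbf{229} (2022), 139--241.

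\bibitem{CIM}\emph{Tobias H.\ Colding}, \emph{Tom Ilmanen}, and \emph{William P.\ Minicozzi II}, Rigidity of generic singularities of mean curvature flow, Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ \textbf{121} (2015), 363--382.

\bibitem{DS}\emph{Panagiota Daskalopoulos} and \emph{Mariel S\'aez}, Uniqueness of entire graphs evolving by mean curvature flow, \texttt{arXiv:2110.12026}.

\bibitem{EH}\emph{Klaus Ecker} and \emph{Gerhard Huisken}, Interior estimates for hypersurfaces moving by mean curvature, Invent.\ Math.\ \textbf{105} (1991), 547--569.

\bibitem{ES}\emph{Lawrence C.\ Evans} and \emph{Joel Spruck}, Motion of level sets by mean curvature.\ I, J.\ Differential Geom.\ \textbf{33} (1991), 635--681.

\bibitem{GH}\emph{Michael Gage} and \emph{Richard S.\ Hamilton}, The heat equation shrinking convex plane curves, J.\ Differential Geom.\ \textbf{23} (1986), 69--96.

\bibitem{Gra}\emph{Matthew A.\ Grayson}, The heat equation shrinks embedded plane curves to round points, J.\ Differential Geom.\ \textbf{26} (1987), 285--314.

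\bibitem{HK}\emph{Robert Haslhofer} and \emph{Bruce Kleiner}, Mean curvature flow of mean convex hypersurfaces, Comm.\ Pure Appl.\ Math.\ \textbf{70} (2017), 511--546.

\bibitem{HW}\emph{Or Hershkovits} and \emph{Brian White}, Nonfattening of mean curvature flow at singularities of mean convex type, Comm.\ Pure Appl.\ Math.\ \textbf{73} (2020), 558--580.

\bibitem{Hui}\emph{Gerhard Huisken}, Asymptotic behavior for singularities of the mean curvature flow, J.\ Differential Geom.\ \textbf{31} (1990), 285--299.

\bibitem{Ilm}\emph{Tom Ilmanen}, Elliptic regularization and partial regularity for motion by mean curvature, Mem.\ Amer.\ Math.\ Soc.\ \textbf{108.520} (1994).

\bibitem{IW}\emph{Tom Ilmanen} and \emph{Brian White}, Fattening in mean curvature flow, \texttt{arXiv:2406.18703}.

\bibitem{LM}\emph{Man-Chun Lee} and \emph{John Man-shun Ma}, Uniqueness theorems for non-compact mean curvature flow with possibly unbounded curvatures, \texttt{arXiv:1709.00253}.

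\bibitem{Mau1}\emph{Wolfgang Maurer}, Shadows of graphical mean curvature flow, Comm.\ Anal.\ Geom.\ \textbf{29} (2021), 183--206.

\bibitem{Mau2}\emph{Wolfgang Maurer}, Smooth convergence to the enveloping cylinder for mean curvature flow of complete graphical hypersurfaces, \texttt{arXiv:2104.00057}.

\bibitem{SS}\emph{Mariel S\'aez Trumper} and \emph{Oliver C.\ Schn\"urer}, Mean curvature flow without singularities, J.\ Differential Geom.\ \textbf{97} (2014), 545--570.

\bibitem{Wh1}\emph{Brian White}, The size of the singular set in mean curvature flow of mean-convex sets, J.\ Amer.\ Math.\ Soc.\ \textbf{13} (2000), 665--695.

\bibitem{Wh2}\emph{Brian White}, The nature of singularities in mean curvature flow of mean-convex sets, J.\ Amer.\ Math.\ Soc.\ \textbf{16} (2003), 123--138.

\bibitem{Wh3}\emph{Brian White}, A local regularity theorem for mean curvature flow, Ann.\ of Math.\ \textbf{161} (2005), 1487--1519.

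\bibitem{Wh4}\emph{Brian White}, Subsequent singularities in mean-convex mean curvature flow, Calc.\ Var.\ Partial Differential Equations \textbf{54} (2015), 1457--1468.

\bibitem{Wh5}\emph{Brian White}, The avoidance principle for noncompact hypersurfaces moving by mean curvature flow, Calc.\ Var.\ Partial Differential Equations \textbf{63} (2024).

\end{thebibliography}
\end{document}
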